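\documentclass{amsart}
\usepackage{tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{mainthm}}

\title{A short proof of a lower bound for list-coloring graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kosar, Petrickova, Reiniger, and Yeager used affine planes to show that, for every $k$, there are graphs $G$ with $\chi(G^k)$ arbitrarily large and $\chi_{\ell}(G^k)\geq c\,\chi(G^k)\log\chi(G^k)$, where $c>0$ does not depend on $k$. We give a short, self-contained proof of their theorem. Our graphs consist of disjoint cliques linked by a small number of paths.
\end{abstract}

\maketitle

\section{Introduction}
A graph $G$ is \emph{$m$-choosable} if, whenever each vertex is given a list of $m$ colors, $G$ has a proper coloring that uses at each vertex a color from its list. The least such $m$ is the \emph{list-chromatic number} $\chi_{\ell}(G)$, and $G$ is \emph{chromatic-choosable} when this equals $\chi(G)$. The \emph{$k$th power} $G^k$ arises from $G$ by joining every two vertices whose distance is at most $k$. We write $K_{r*s}$ for the complete multipartite graph with $r$ parts of size $s$, and $[n]$ for $\{1,\dotsc,n\}$. Logarithms are to base $2$.

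Kostochka and Woodall \cite{KW} conjectured that every square is chromatic-choosable. Kim and Park \cite{KP} refuted this, using orthogonal latin squares to realize $K_{(2n-1)*n}$ as a square for each odd prime $n$. Since Alon \cite{A} had shown that $\chi_{\ell}(K_{r*s})=\Theta(r\log s)$ for $r,s\geq2$, the ratio $\chi_\ell/\chi$ of these squares is of order $\log\chi$. Zhu then asked whether the conjecture becomes true for some higher power. Kim, Kwon, and Park \cite{KKP} showed that it does not, with examples satisfying $\chi_{\ell}(G^k)\geq\frac{10}{9}\chi(G^k)-1$. Independently, Kosar, Petrickova, Reiniger, and Yeager \cite{KPRY} obtained a logarithmic ratio for all $k$. In this note we reprove their theorem, with an explicit constant.

\begin{mainthm}
For each positive integer $k$, there are graphs $G$ with $\chi(G^k)$ arbitrarily large and
\[ \chi_{\ell}(G^k)\geq \tfrac1{24}\,\chi(G^k)\log\chi(G^k). \]
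\end{mainthm}

The proof in \cite{KPRY}, which is the only earlier one that we know of, starts from the incidence graph of an affine plane, subdivides its edges into paths of two lengths, and replaces some vertices by cliques. It then bounds distances in the resulting graph by a case analysis and applies Alon's theorem.

We keep the plan of \cite{KP,KPRY}, which is to place a large complete multipartite graph inside a power with small chromatic number. The difference is that our connecting paths have so few vertices that each of these can be given a color of its own. Distances to them never have to be computed, and no finite geometry is needed. To keep the paths few we use binary labels, in the manner of the \emph{bit-gadget} with which Abboud, Censor-Hillel, and Khoury \cite{ACK} proved lower bounds in distributed computing.

\section{Construction}\label{sec:construction}

Let $k\geq2$, and let $t$ be any positive integer with $2^t\geq 5kt$. Put
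\[ r=2^{5t} \qquad\text{and}\qquad s=\binom{2t}{t}\leq 4^t. \]

Start with $s$ disjoint cliques $C_1,\dotsc,C_s$ of size $r$, where
\[ C_i=\{(x,i): x\in\{0,1\}^{5t}\}. \]
Call $x$ the \emph{label} of $(x,i)$. For each ordered pair $(i,j)$ of distinct elements of $[s]$ and each coordinate $a\in[5t]$, add a path $P_{i,j,a}$ on $k-1$ new vertices, called a \emph{link}. Join its first vertex to every $(x,i)$ with $x_a=0$, and join its last vertex to every $(x,j)$ with $x_a=1$; see Figure \ref{figG}. (If $k=2$, the first and last vertices coincide.) The resulting graph is $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \X in {0,6} {
  \draw[rounded corners] (\X-0.8,-1.2) rectangle (\X+0.8,1.2);
  \draw[dashed] (\X-0.8,0)--(\X+0.8,0);
  \node at (\X,0.6) {$x_a=0$};
  \node at (\X,-0.6) {$x_a=1$};
}
\node at (0,-1.55) {$C_i$};
\node at (6,-1.55) {$C_j$};
\draw (2,0)--(4,0);
\foreach \X in {2,3,4} { \fill (\X,0) circle (2pt); }
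\foreach \Y in {0.2,0.6,1.0} {
  \draw (0.8,\Y)--(2,0);
  \draw (4,0)--(5.2,-\Y);
}
\node at (3,0.4) {$P_{i,j,a}$};
\end{tikzpicture}
\caption{One link of $G$, for $k=4$.}
\label{figG}
\end{figure}

Let $W$ be the set of all vertices on links. By the choice of $t$,
\begin{equation}\label{few}
|W|=(k-1)\cdot 5t\cdot s(s-1)\leq 5kt\cdot 16^t\leq 32^t=r.
\end{equation}

\section{Proof of Theorem \ref{mainthm}}

\begin{lemma}\label{multipartite}
Two vertices of $C_1\cup\dotsb\cup C_s$ are adjacent in $G^k$ if and only if their labels differ. Hence these vertices induce $K_{r*s}$ in $G^k$.
\end{lemma}

\begin{proof}
Consider $(x,i)$ and $(y,j)$ with $x\neq y$. If $i=j$, they are adjacent in $G$. Otherwise, by symmetry, we may assume that $x_a=0$ and $y_a=1$ for some $a$. Then $P_{i,j,a}$ extends to a path of length $k$ from $(x,i)$ to $(y,j)$.

Now consider $(x,i)$ and $(x,j)$ with $i\neq j$. A path between them must at some point pass from one clique to another, and it can do so only by crossing a link from end to end. Counting the edges that enter and leave the link, this crossing has length $k$, and it joins two vertices with different labels. It therefore cannot be the whole path, so the path has length greater than $k$.
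\end{proof}

The next lemma is, up to the constant, a special case of Alon's lower bound \cite{A}. Its proof is the standard argument of Erd\H{o}s, Rubin, and Taylor \cite{ERT} for complete bipartite graphs, with each color replaced by a block of colors. Such blocks were also used by Vetr\'ik \cite{V}.

\begin{lemma}\label{lists}
If $r$ is even and $s=\binom{2t}{t}$, then $\chi_{\ell}(K_{r*s})>rt/2$.
\end{lemma}

\begin{proof}
Take $rt$ colors and split them into $2t$ blocks of size $r/2$. There are $s$ ways to form a union of $t$ blocks. In each part, give these $s$ unions to the $s$ vertices as their lists; every list has size $rt/2$.

Suppose that there is a proper coloring from these lists. No color appears on two of the $r$ parts, so some part uses at most $t$ colors. These colors miss at least $t$ blocks, and hence miss the entire list of some vertex in that part, a contradiction.
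\end{proof}

\begin{theorem}\label{mainthm}
For each positive integer $k$, there are graphs $G$ with $\chi(G^k)$ arbitrarily large and
\[ \chi_{\ell}(G^k)\geq \tfrac1{24}\,\chi(G^k)\log\chi(G^k). \]
\end{theorem}

\begin{proof}
Let $k\geq2$, and take $G$ from Section \ref{sec:construction}. Color each vertex of the cliques by its label, and give each vertex of $W$ a new color of its own. By Lemma \ref{multipartite} this is a proper coloring of $G^k$, and by \eqref{few} it uses at most $2r$ colors. Since $C_1$ is a clique, we have $r\leq\chi(G^k)\leq 2r$. Lemmas \ref{multipartite} and \ref{lists} give $\chi_{\ell}(G^k)>rt/2$, so
\[ \chi(G^k)\log\chi(G^k)\leq 2r(5t+1)\leq 12rt<24\,\chi_{\ell}(G^k). \]
Every sufficiently large $t$ satisfies $2^t\geq5kt$, so $\chi(G^k)\geq 2^{5t}$ can be made arbitrarily large. For $k=1$, use the squares of the graphs built for $k=2$.
\end{proof}

\section{Remarks}
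We have not tried to optimize the constant, but the order of magnitude is exact for our graphs. Indeed, the coloring above shows that $G^k$ is a subgraph of $K_{2r*s}$, so Alon's upper bound \cite{A} gives $\chi_{\ell}(G^k)=O(\chi(G^k)\log\chi(G^k))$. These examples therefore do not settle the question of Noel \cite{N}, whether such an upper bound holds for all squares. For arbitrary $G$ and $k>1$, it is shown in \cite{KPRY} that $\chi_{\ell}(G^k)\leq\chi(G^k)^3$.

\end{document}
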